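# A short proof that brittle damage Γ-converges to Hencky plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babadjian, Iurlano and Rindler proved that the Francfort–Marigo brittle damage energy Γ-converges to an energy of Hencky plasticity type when the stiffness and the volume of the damaged phase vanish at the same rate. Their theorem concerns isotropic materials in dimensions two and three. We give a short, self-contained proof. The lower bound comes from completing a square and applying Plancherel's theorem. The upper bound comes from a sum of sawtooth functions. No homogenization theory, quasiconvex envelope or relaxation theorem is used. The proof works in every dimension and for arbitrary anisotropic Hooke tensors.

## 1. Introduction

### 1.1. The theorem

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary. Let $\mathbb M$ be the space of symmetric $n\times n$ matrices, with $\xi:\zeta=\operatorname{tr}(\xi\zeta)$. Write $a\odot b=\frac12(a\otimes b+b\otimes a)$.

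The space $BD(\Omega)$ consists of those $u\in L^1(\Omega;\mathbb R^n)$ for which $Eu=\frac12(Du+Du^T)$ is a finite measure. Its Lebesgue decomposition is written $Eu=e(u)\mathcal L^n+E^su$.

Let $\mathbf A_w,\mathbf A_s$ be symmetric positive definite linear maps on $\mathbb M$. Let $\kappa>0$, and let $\eta_\varepsilon>0$ satisfy $\eta_\varepsilon/\varepsilon\to\alpha\in(0,\infty)$ as $\varepsilon\to0$. The rescaled brittle damage energy [FM, BIR] is

$$
\mathcal E_\varepsilon(u,\chi)=\frac12\int_\Omega\big[\eta_\varepsilon\chi\mathbf A_w+(1-\chi)\mathbf A_s\big]e(u):e(u)\,dx+\frac\kappa\varepsilon\int_\Omega\chi\,dx
$$

for $(u,\chi)\in H^1(\Omega;\mathbb R^n)\times L^\infty(\Omega;\{0,1\})$. It is $+\infty$ elsewhere on $L^1(\Omega;\mathbb R^n)\times L^1(\Omega)$.

Put

$$
f(\xi)=\tfrac12\mathbf A_s\xi:\xi,\qquad |\xi|_w=\sqrt{2\alpha\kappa\,\mathbf A_w\xi:\xi},
$$

and define

$$
H(p)=\inf\Big\{\sum_j|a_j\odot b_j|_w:\ p=\sum_j a_j\odot b_j\Big\},\qquad
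W(\xi)=\inf_{p\in\mathbb M}\big\{f(\xi-p)+H(p)\big\},\tag{1}
$$

where the sums are finite. To $u\in BD(\Omega)$ associate the finite nonnegative measure

$$
\nu_u=W(e(u))\,\mathcal L^n+H\Big(\frac{dE^su}{d|E^su|}\Big)|E^su|\qquad\text{on }\Omega.
$$

**Theorem.**

**(a)** *As $\varepsilon\to0$, the functionals $\mathcal E_\varepsilon$ Γ-converge in the strong topology of $L^1(\Omega;\mathbb R^n)\times L^1(\Omega)$ to*

$$
\mathcal E_0(u,\chi)=\begin{cases}\nu_u(\Omega)&\text{if }\chi=0\text{ a.e. and }u\in BD(\Omega),\\+\infty&\text{otherwise.}\end{cases}
$$

**(b)** *If $\mathbf A_w\xi=\lambda_w(\operatorname{tr}\xi)\mathrm{Id}+2\mu_w\xi$ with $\lambda_w,\mu_w>0$, then $H=\sqrt{2\alpha\kappa h}$, where*

$$
h(\xi)=\mu_w\Big(\sum_i|\xi_i|\Big)^2+(\lambda_w+\mu_w)\Big(\sum_i\xi_i\Big)^2
$$

*and $\xi_1,\dots,\xi_n$ are the eigenvalues of $\xi$. Thus $W$ is the infimal convolution $f\,\Box\,\sqrt{2\alpha\kappa h}$.*

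For $n\in\{2,3\}$ and isotropic $\mathbf A_w,\mathbf A_s$, this is exactly the main theorem of Babadjian, Iurlano and Rindler [BIR, Theorem 3.1].

### 1.2. Previous work

To my knowledge, the only complete proof of that theorem is the original one.

- Its upper bound starts from the Allaire–Lods formula [AL] for the symmetric quasiconvex envelope of the energy density at fixed $\varepsilon$. That formula rests on the optimality of the Hashin–Shtrikman bound. The limit of these envelopes is computed by an auxiliary Γ-convergence argument, and the relaxation theorems of [BFT, ADR] are then applied.
- Its lower bound treats $n=2$ and $n=3$ separately. It uses the weak continuity of determinants and cofactors, an eigenvalue analysis representing $h$ as a maximum of nonnegative quadratic forms, and a minimax theorem.

Bonhomme [Bo] proved a finite element version for $n=2$ and isotropic $\mathbf A_w$. Her upper bound is constructive and uses the explicit planar formula for $h$. Her lower bound is quoted from [BIR].

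The related problem of optimal light structures concerns stresses in a single phase. It was treated in [BIR2], and recently for all Hooke tensors and dimensions by Andreakis, Iurlano and Rindler [AIR]. The latter paper simplifies the lower bound for that problem. It still relies on Hashin–Shtrikman bounds and on the relaxation of the Kohn–Strang functional.

### 1.3. What is new

The contribution is a direct proof of both bounds from definition (1).

- **Upper bound.** Each decomposition $p=\sum_j a_j\odot b_j$ gives an explicit competitor, with one family of thin damaged slabs for each term. This replaces the whole relaxation at fixed $\varepsilon$ and the passage to the limit in the envelopes.
- **Lower bound.** Each element of the dual unit ball of $H$ gives a lower bound that is affine in $Eu$, through the pointwise inequality (6). This replaces the minors, the eigenvalue analysis, the minimax theorem and the lower semicontinuity theorem for functionals of measures.

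Neither bound uses isotropy or the explicit function $h$. The resulting extension to anisotropic tensors and to $n\ge4$ appears to be new.

The ingredients have precedents. Formula (1) for $H$ is obtained in the isotropic case in the proof of [BIR, Proposition 3.7], but is not used there to prove the theorem. Subtracting a quadratic form whose integral is nonnegative by Plancherel's theorem [vH, Ta] is the translation method; see [Mi, AK]. Our form $Q$ is the strain analogue of the forms used for stresses in [BIR2, AIR]. Superposed thin layers appear in the planar examples of [BIR, Section 3.1] and in the single-scale laminates of Bourdin and Kohn [BK]. Lemma 1 and the mollification in Section 4.2 are standard arguments for convex functions of measures (compare [DT]), and we give them in full.

Beyond basic measure theory and finite-dimensional convex duality, we use only Plancherel's theorem, Rellich's theorem, the lower semicontinuity of Γ-upper limits [DM, Proposition 6.8], and Korn's inequality [Ni] in the form

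$$
\|v\|_{H^1(\Omega)}\le C\big(\|e(v)\|_{L^2(\Omega)}+\|v\|_{L^1(\Omega)}\big),\qquad v\in H^1(\Omega;\mathbb R^n).\tag{2}
$$

The usual statement has $\|v\|_{L^2}$ on the right. It implies (2), because Rellich's theorem gives $\|v\|_{L^2}\le\delta\|v\|_{H^1}+C_\delta\|v\|_{L^1}$ for every $\delta>0$.

## 2. Normalization and duality

Set $t=\varepsilon/(2\kappa)$ and

$$
g_t(\xi,\chi)=(1-\chi)f(\xi)+\frac\chi2\Big(t|\xi|_w^2+\frac1t\Big),\qquad F_t(u,\chi)=\int_\Omega g_t(e(u),\chi)\,dx,
$$

with $F_t=+\infty$ wherever $\mathcal E_\varepsilon=+\infty$. Then $F_t$ is $\mathcal E_\varepsilon$ with $\eta_\varepsilon$ replaced by $\alpha\varepsilon$. All terms are nonnegative, so $\mathcal E_\varepsilon$ lies between $F_t$ and $\frac{\eta_\varepsilon}{\alpha\varepsilon}F_t$. It therefore suffices to prove (a) for $F_t$ as $t\to0$.

The function $H$ is finite, because the matrices $a\odot b$ span $\mathbb M$. It is subadditive and absolutely homogeneous, and $H\ge|\cdot|_w$. So $H$ is a norm. By (1), its dual unit ball is the compact set

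$$
K=\big\{\tau\in\mathbb M:\ |\tau:(a\odot b)|\le|a\odot b|_w\ \text{ for all }a,b\in\mathbb R^n\big\}.
$$

The function $W$ is finite and convex. Its convex conjugate is $f^*+H^*$, where $f^*(\tau)=\frac12\mathbf A_s^{-1}\tau:\tau\ge0$, and $H^*$ is $0$ on $K$ and $+\infty$ elsewhere. Hence

$$
H(\xi)=\max_{\tau\in K}\tau:\xi,\qquad W(\xi)=\max_{\tau\in K}\big\{\tau:\xi-f^*(\tau)\big\}.\tag{3}
$$

In particular, $W$ is Lipschitz. Also $H-W$ is bounded, so $H$ is the recession function of $W$.

**Lemma 1.** *Let $u\in BD(\Omega)$ and let $\mu$ be a finite nonnegative Borel measure on $\Omega$. Then $\mu\ge\nu_u$ if and only if*

$$
\mu\ge\tau:Eu-f^*(\tau)\mathcal L^n\qquad\text{for every }\tau\in K.\tag{4}
$$

*Proof.* Let $m=\mathcal L^n+|E^su|$, and let $Z$ be a Lebesgue-null Borel set carrying $E^su$. The right side of (4) is $d_\tau m$, where

$$
d_\tau=\tau:e(u)-f^*(\tau)\ \text{ on }\Omega\setminus Z,\qquad d_\tau=\tau:\frac{dE^su}{d|E^su|}\ \text{ on }Z.
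$$

By (3), $\nu_u=(\sup_{\tau\in K}d_\tau)\,m$. By continuity in $\tau$, the supremum may be taken over a countable dense subset of $K$. For $d\in L^1(m)$, the inequality $\mu\ge d\,m$ holds exactly when the density of the $m$-absolutely continuous part of $\mu$ is at least $d$, $m$-a.e. The claim follows. ∎

## 3. The lower bound

Let $(u_t,\chi_t)\to(u,\chi)$ in $L^1\times L^1$. We show that $\ell:=\liminf_{t\to0}F_t(u_t,\chi_t)\ge\mathcal E_0(u,\chi)$. We may assume $\ell<\infty$, and we pass to a sequence $t\to0$ along which the energies are finite and converge to $\ell$.

**Compactness.** The energy bound gives

$$
\int_\Omega\chi_t\le Ct,\qquad\int_\Omega(1-\chi_t)|e(u_t)|^2\le C,\qquad t\int_\Omega|e(u_t)|^2\le C.\tag{5}
$$

Thus $\chi=0$. Cauchy–Schwarz, applied on $\{\chi_t=0\}$ and on $\{\chi_t=1\}$, shows that $e(u_t)$ is bounded in $L^1$. Since $e(u_t)\to Eu$ in distributions, $u\in BD(\Omega)$.

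The functions $v_t=\sqrt t\,u_t$ tend to $0$ in $L^1$, and they are bounded in $H^1$ by (2) and (5). By Rellich's theorem, $v_t\to0$ in $L^2$.

Along a further subsequence, the measures $g_t(e(u_t),\chi_t)\mathcal L^n$ converge weakly\* in $\Omega$ to a measure $\mu\ge0$ with $\mu(\Omega)\le\ell$. By Lemma 1, it remains to prove (4).

**Completing the square.** Fix $\tau\in K$ and set

$$
Q(\xi)=|\xi|_w^2-(\tau:\xi)^2.
$$

For all $\xi\in\mathbb M$ and $\chi\in\{0,1\}$,

$$
g_t(\xi,\chi)\ \ge\ \tau:\xi-f^*(\tau)+\frac t2\,\chi\,Q(\xi).\tag{6}
$$

For $\chi=0$, this is Fenchel's inequality. For $\chi=1$, the left side minus the right side equals $\frac1{2t}(t\,\tau:\xi-1)^2+f^*(\tau)\ge0$.

**The last term is asymptotically nonnegative.** By the definition of $K$, we have $Q(a\odot b)\ge0$ for all $a,b\in\mathbb R^n$. Let $v\in H^1(\mathbb R^n;\mathbb R^n)$, let $\hat v$ be its unitary Fourier transform, and write $i\hat v(y)=a(y)+ia'(y)$ with $a,a'$ real. The Fourier transform of $e(v)$ is $a(y)\odot y+i\,a'(y)\odot y$. Plancherel's theorem gives

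$$
\int_{\mathbb R^n}Q(e(v))\,dx=\int_{\mathbb R^n}\big[Q(a(y)\odot y)+Q(a'(y)\odot y)\big]\,dy\ \ge0.\tag{7}
$$

Now let $\varphi\in C_c^\infty(\Omega)$. In the identity $e(\varphi v_t)=\varphi\,e(v_t)+v_t\odot\nabla\varphi$, the first term is bounded in $L^2$ and the second tends to $0$ in $L^2$. Using the middle bound in (5) first, and then this identity, we obtain

$$
t\int_\Omega\varphi^2\chi_t\,Q(e(u_t))=\int_\Omega Q(\varphi\,e(v_t))+O(t)=\int_{\mathbb R^n}Q(e(\varphi v_t))+o(1).
$$

By (7), the lower limit of this quantity is nonnegative.

**Conclusion.** Apply (6) to $(e(u_t),\chi_t)$, multiply by $\varphi^2$, integrate, and let $t\to0$. This gives

$$
\int_\Omega\varphi^2\,d\mu\ \ge\ \int_\Omega\varphi^2\,\tau:dEu-f^*(\tau)\int_\Omega\varphi^2\,dx.
$$

Every nonnegative function in $C_c(\Omega)$ is a uniform limit of such squares $\varphi^2$, as one sees by mollifying its square root. Hence (4) holds, and $\ell\ge\mu(\Omega)\ge\nu_u(\Omega)$. ∎

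## 4. The upper bound

### 4.1. Constant strain

**Lemma 2.** *Let $U\subset\mathbb R^n$ be bounded and open with $|\partial U|=0$. Let $\xi\in\mathbb M$, and let $p=\sum_j a_j\odot b_j$ be a finite sum. There are Lipschitz maps $w_t:\mathbb R^n\to\mathbb R^n$ vanishing outside $U$, and functions $\chi_t\in L^\infty(U;\{0,1\})$, such that $w_t\to0$ uniformly, $\chi_t\to0$ in $L^1(U)$, and*

$$
\limsup_{t\to0}\int_U g_t(\xi+e(w_t),\chi_t)\,dx\le|U|\Big(f(\xi-p)+\sum_j|a_j\odot b_j|_w\Big).
$$

*Proof.* Terms with parallel vectors $b_j$ can be merged into one term $a\odot b$. By the triangle inequality, this does not increase the right side. After also discarding zero terms, we may assume that no two $b_j$ are parallel and that $c_j:=|a_j\odot b_j|_w>0$. Let $t$ be so small that $c_jt<1$ for all $j$.

*Slabs and sawtooth functions.* Suppressing the dependence on $t$, define

$$
I_j=t\mathbb Z+[0,c_jt^2],\qquad S_j=\{x:\ b_j\cdot x\in I_j\},\qquad z_j(x)=\int_0^{b_j\cdot x}\Big(\frac{\mathbf 1_{I_j}(s)}{c_jt}-1\Big)ds.
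$$

Thus $S_j$ is a periodic family of slabs with volume fraction $c_jt$. The integrand defining $z_j$ is $t$-periodic with mean zero, and

$$
0\le z_j\le t,\qquad\nabla z_j=\Big(\frac{\mathbf 1_{S_j}}{c_jt}-1\Big)b_j\quad\text{a.e.}\tag{8}
$$

Let $N_t=\sum_j\mathbf 1_{S_j}$. We claim that

$$
\limsup_{t\to0}\frac1t\int_U N_t^2\,dx\le|U|\sum_jc_j.\tag{9}
$$

Expand $N_t^2=\sum_j\mathbf 1_{S_j}+\sum_{i\ne j}\mathbf 1_{S_i\cap S_j}$. By (8), $\mathbf 1_{S_j}/t\to c_j$ in distributions on $\mathbb R^n$. Test with functions $\psi\in C_c^\infty(\mathbb R^n)$ such that $\psi\ge\mathbf 1_U$ and $\int\psi$ is close to $|\overline U|=|U|$. This gives $\limsup_{t\to0}|S_j\cap U|/t\le c_j|U|$.

For $i\ne j$, complete $b_i\cdot x$ and $b_j\cdot x$ to a system of linear coordinates, and enclose $U$ in a coordinate box. Each of $I_i,I_j$ meets a fixed bounded interval in a set of length $O(t)$. By Fubini's theorem, $|S_i\cap S_j\cap U|=O(t^2)$. This proves (9).

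*The competitor.* Set

$$
\varphi_t(x)=\min\big\{1,\ t^{-1/2}\operatorname{dist}(x,\mathbb R^n\setminus U)\big\},\qquad w_t=\varphi_t\sum_jz_ja_j,\qquad\chi_t=\min\{1,N_t\}.
$$

Then $|w_t|\le Ct$. Since $\chi_t\le N_t\le N_t^2$, (9) shows that $\chi_t$ and $N_t$ tend to $0$ in $L^1(U)$. By (8),

$$
\xi+e(w_t)=r_t+\frac{\varphi_t}{t}\sum_j\mathbf 1_{S_j}\frac{a_j\odot b_j}{c_j},\qquad r_t:=\xi-\varphi_t\,p+\sum_jz_j\,a_j\odot\nabla\varphi_t.
$$

Because $z_j|\nabla\varphi_t|\le\sqrt t$, we have $|r_t|_w\le C$ and $r_t\to\xi-p$ a.e. in $U$.

Where $\chi_t=0$, the strain $\xi+e(w_t)$ equals $r_t$. Where $\chi_t=1$, it satisfies $|\xi+e(w_t)|_w\le C+N_t/t$. Therefore, a.e. in $U$,

$$
g_t(\xi+e(w_t),\chi_t)\le f(r_t)+\frac t2\Big(C+\frac{N_t}t\Big)^2+\frac{N_t^2}{2t}
=f(r_t)+\frac{N_t^2}{t}+CN_t+\frac{C^2t}2.
$$

Integrate over $U$. Dominated convergence handles the first term, (9) handles the second, and the integrals of the last two tend to $0$. ∎

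### 4.2. General displacements

Let

$$
F''(u)=\inf\Big\{\limsup_{t\to0}F_t(u_t,\chi_t):\ (u_t,\chi_t)\to(u,0)\text{ in }L^1\times L^1\Big\}.
$$

As a Γ-upper limit, $F''$ is lower semicontinuous in $L^1$. We must show that $F''(u)\le\nu_u(\Omega)$ for every $u\in BD(\Omega)$.

**Piecewise affine and smooth maps.** Suppose $u$ is continuous and piecewise affine on a locally finite triangulation of $\mathbb R^n$. Apply Lemma 2 on each of the finitely many nonempty sets $U=\Omega\cap\operatorname{int}T$, where $T$ is a simplex, with $\xi=e(u)|_U$. Add the resulting maps $w_t$ to $u$, and use the corresponding $\chi_t$ on each $U$. Taking the infimum over $p$ and its decompositions on each $U$, we obtain from (1)

$$
F''(u)\le\int_\Omega W(e(u))\,dx.\tag{10}
$$

Every $u\in C^\infty(\mathbb R^n;\mathbb R^n)$ is the limit in $W^{1,\infty}(\Omega)$ of its piecewise affine interpolants on uniform triangulations. Since $W$ is Lipschitz and $F''$ is lower semicontinuous, (10) holds for such $u$ too.

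**Maps in $BD(\Omega)$.** We mollify with kernels that sample only points of $\Omega$. As $\partial\Omega$ is Lipschitz, there are finitely many open sets $V_i$ covering $\overline\Omega$, and open balls $B_i$, such that

$$
x-\delta\overline{B_i}\subset\Omega\qquad\text{for all }x\in V_i\cap\Omega\text{ and all }0<\delta<\delta_0.
$$

Indeed, if $V_i\Subset\Omega$, any ball works. If $V_i$ is compactly contained in a chart where $\Omega$ is the epigraph of an $L$-Lipschitz function, take the unit ball centred at $(0,\dots,0,-L-2)$ in the coordinates of that chart.

Choose nonnegative $\psi_i\in C_c^\infty(V_i)$ with $\sum_i\psi_i=1$ on $\overline\Omega$. Choose probability densities $\rho_i\in C_c^\infty(B_i)$, and put $\rho_{i,\delta}=\delta^{-n}\rho_i(\cdot/\delta)$. Given $u\in BD(\Omega)$, extend the function $u$ and the measures $Eu$ and $\nu_u$ by zero outside $\Omega$, and set

$$
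u_\delta=\sum_i\psi_i\,(\rho_{i,\delta}*u),\qquad\xi_\delta=\sum_i\psi_i\,(\rho_{i,\delta}*Eu).
$$

Then $u_\delta$ is smooth on $\mathbb R^n$ and $u_\delta\to u$ in $L^1(\Omega)$. For $x\in V_i\cap\Omega$, the kernel $\rho_{i,\delta}(x-\cdot)$ has compact support in $\Omega$, so $e(\rho_{i,\delta}*u)=\rho_{i,\delta}*Eu$ there. Hence, in $L^1(\Omega)$,

$$
e(u_\delta)-\xi_\delta=\sum_i(\rho_{i,\delta}*u)\odot\nabla\psi_i\ \longrightarrow\ u\odot\nabla\sum_i\psi_i=0.\tag{11}
$$

By Lemma 1, (4) holds with $\mu=\nu_u$. For $x\in\Omega$, integrate it against $\sum_i\psi_i(x)\rho_{i,\delta}(x-\cdot)$, which is a probability density on $\Omega$. Maximizing over $\tau\in K$ and using (3), we get

$$
W(\xi_\delta(x))\le\sum_i\psi_i(x)\,(\rho_{i,\delta}*\nu_u)(x).
$$

Combine this with the lower semicontinuity of $F''$, (10), (11) and the Lipschitz continuity of $W$:

$$
F''(u)\le\liminf_{\delta\to0}\int_\Omega W(\xi_\delta)\,dx\le\lim_{\delta\to0}\sum_i\int_{\mathbb R^n}\psi_i\,(\rho_{i,\delta}*\nu_u)\,dx=\sum_i\int_\Omega\psi_i\,d\nu_u=\nu_u(\Omega).
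$$

Together with Section 3, this proves part (a). ∎

## 5. The isotropic formula

We prove part (b). Let $|\xi|_1=\sum_i|\xi_i|$ be the trace norm, so that

$$
h(\xi)=\mu_w|\xi|_1^2+(\lambda_w+\mu_w)(\operatorname{tr}\xi)^2.
$$

By Minkowski's inequality, $H_0:=\sqrt{2\alpha\kappa h}$ is a norm. The eigenvalues of $a\odot b$ are $\frac12(a\cdot b\pm|a||b|)$, together with $n-2$ zeros. Consequently

$$
h(a\odot b)=\mu_w|a|^2|b|^2+(\lambda_w+\mu_w)(a\cdot b)^2=\mathbf A_w(a\odot b):(a\odot b).
$$

Thus $H_0(a\odot b)=|a\odot b|_w$, and the triangle inequality gives $H_0\le H$.

Conversely, write $\xi=\sum_i\xi_i\,y_i\otimes y_i$ with $(y_i)$ orthonormal. Let $P=\sum_i\xi_i^+$ and $M=\sum_i\xi_i^-$. Choose probability vectors $(\beta_i)$ and $(\gamma_i)$ with $\xi_i^+=P\beta_i$ and $\xi_i^-=M\gamma_i$. If $P$ or $M$ vanishes, the corresponding vector is arbitrary. Then $\xi$ is the convex combination $\sum_{i,j}\beta_i\gamma_j\zeta_{ij}$ of the matrices

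$$
\zeta_{ij}=P\,y_i\otimes y_i-M\,y_j\otimes y_j=\big(\sqrt P\,y_i+\sqrt M\,y_j\big)\odot\big(\sqrt P\,y_i-\sqrt M\,y_j\big).
$$

They satisfy $\operatorname{tr}\zeta_{ij}=P-M=\operatorname{tr}\xi$ and $|\zeta_{ij}|_1\le P+M=|\xi|_1$. Hence $|\zeta_{ij}|_w=H_0(\zeta_{ij})\le H_0(\xi)$, and (1) gives

$$
H(\xi)\le\sum_{i,j}\beta_i\gamma_j\,|\zeta_{ij}|_w\le H_0(\xi).
$$

So $H=H_0$, and the theorem is proved. ∎
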